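\documentclass[10pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hdv}{\widehat{\operatorname{div}}\,}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf The Cauchy problem for perturbations of\\[1mm] nonbidiagonal black holes in bigravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A static nonbidiagonal black hole of bimetric gravity consists of two Schwarzschild-(anti)de Sitter geometries, with metric functions $\Sigma_g$ and $\Sigma_f$, whose areal radii and static Killing fields are related by two constants $\omega$ and $c$. In the asymptotically flat case, axial dipolar waves are known to be superluminal unless $|c|=\omega$. We consider the complete linearized theory, with all multipoles, both polarities, and arbitrary cosmological constants. For generic couplings, we prove that its Cauchy problem is well posed for smooth data if and only if $(c^2-\omega^2)(\Sigma_f-\Sigma_g)\leq0$. When this inequality fails, axial multipoles grow at a rate proportional to the multipole number, and there are smooth data of compact support that cannot be evolved for any time. When it holds, all data have an evolution, which is unique up to gauge and respects the wider of the two light cones. Hence $|c|=\omega$ is necessary and sufficient for well-posedness in the asymptotically flat case. If instead the two suitably normalized cosmological constants are positive, or are different, we find in addition an open family of well-posed black holes with $|c|\neq\omega$, on which dipolar waves are subluminal.
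\end{abstract}

\section{Introduction}

The bimetric theory of Hassan and Rosen \cite{HR} couples two dynamical metrics without introducing the Boulware-Deser ghost. Its static and spherically symmetric black holes fall into two branches, according to whether or not the metrics can be diagonalized in a common chart \cite{Comelli,Volkov}. The bidiagonal Schwarzschild solution has a radial instability when the horizon is small compared with the Compton wavelength of the graviton \cite{BF13,BCP}. This has drawn attention to the nonbidiagonal branch, where each metric is a Schwarzschild-(anti)de Sitter geometry. If the two metrics share their isometries, such a solution is labeled by two masses, the ratio $\omega$ of the areal radii, and the relative normalization $c$ of the static Killing fields \cite{BCS24}.

Most perturbative work on this branch assumes $|c|=\omega$. There are then no unstable radial modes \cite{BF14}, and the quasinormal spectrum is that of general relativity (GR) \cite{BBP}, also in multimetric theories \cite{Wood}. General values of $c$ were studied by Brizuela, de Cesare, and Soler Oficial \cite{BCS25}, who solved the axial dipolar sector of the asymptotically flat solutions and found spacelike characteristics whenever $|c|\neq\omega$. They regarded the Cauchy problem as well posed, and discarded these backgrounds on the physical ground that the speed of the waves increases with the distance to the black hole.

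Closely related results exist for de Sitter space in massive gravity with a fixed flat reference metric. Motloch and Hu \cite{MH} expressed the quadratic mass term through a background tensor of rank one. The associated characteristic curves are spacelike somewhere on all but one of those backgrounds \cite{MHJM}, and they are common to all multipoles \cite{MHM}. The analysis of Ref.~\cite{MHM}, performed at fixed multipole number, classifies some of the modes as parabolic, and concludes that the system cannot be solved as a simple Cauchy problem.

The aim of this paper is to determine exactly which static nonbidiagonal black holes have a well-posed linearized Cauchy problem, with no symmetry imposed on the perturbations and with arbitrary cosmological constants. The answer depends only on the causal character of the dipolar characteristics. If they are spacelike, the problem is ill posed, so that the physical objection of Ref.~\cite{BCS25} becomes a mathematical obstruction. If they are null or timelike, the problem is well posed. The timelike case does not arise under asymptotic flatness, but it occurs for an open set of parameters once the cosmological constants are included.

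The paper is organized in the following way. Section~\ref{sec:bg} presents the backgrounds in a chart that is regular at all horizons, and classifies them. In Sec.~\ref{sec:lin} we derive the linearized equations and state the result precisely. Its negative part is proved in Sec.~\ref{sec:super}, and its positive part in Sec.~\ref{sec:sub}. Section~\ref{sec:concl} discusses the scope of the result, and the Appendix contains the energy estimates.

\section{Background geometry}\label{sec:bg}

We use the conventions of Ref.~\cite{BCS25}. The action is
\begin{equation}
S=\frac{M_g^2}{2}\int\de^4x\sqrt{-g}\,\mathcal R^{(g)}+\frac{M_f^2}{2}\int\de^4x\sqrt{-f}\,\mathcal R^{(f)}-\bar m^2M_g^2\int\de^4x\sqrt{-g}\sum_{n=0}^4\beta_ne_n(\mathbb S)~,
\end{equation}
where $e_n$ are the elementary symmetric polynomials of $\mathbb S=\sqrt{g^{-1}f}$. On the nonbidiagonal branch, $\omega$ is a positive root of $\beta_1+2\omega\beta_2+\omega^2\beta_3=0$, and the solutions with common isometries are \cite{Comelli,Volkov,BCS24}
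\begin{equation}\label{eq:static}
g=-\Sigma_g\de t^2+\frac{\de r^2}{\Sigma_g}+r^2\de\Omega^2~,\qquad
f=-\Sigma_f\Big(c\,\de t\pm\frac{\sqrt{\Delta W}}{\Sigma_g\Sigma_f}\de r\Big)^2+\omega^2\Big(\frac{\de r^2}{\Sigma_f}+r^2\de\Omega^2\Big)~.
\end{equation}
Here $c\neq0$ is a constant and, for $i=g,f$,
\begin{equation}
\Sigma_i:=1-\frac{2\mu_i}{r}-\frac{\Lambda_ir^2}{3}~,\qquad \Delta:=\Sigma_f-\Sigma_g~,\qquad W:=c^2\Sigma_f-\omega^2\Sigma_g~.
\end{equation}
The masses $\mu_i$ are positive, while
\begin{equation}
\Lambda_g=\bar m^2(\beta_0+3\omega\beta_1+3\omega^2\beta_2+\omega^3\beta_3)~,\qquad
\Lambda_f=\frac{\bar m^2}{\alpha^2\omega}(\beta_1+3\omega\beta_2+3\omega^2\beta_3+\omega^3\beta_4)~,
\end{equation}
with $\alpha:=M_f/M_g$. With this normalization, $\Lambda_f$ is the cosmological constant of the rescaled metric $\hat f:=f/\omega^2$. A hat will always refer to this metric. We also define
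\begin{equation}
\zeta:=\frac{|c|}{\omega}~,\qquad\varrho:=\alpha^2\omega^2\zeta~,\qquad\kappa:=\frac{(\beta_1+\omega\beta_2)\bar m^2}{\omega^2(|c|+\omega)}~.
\end{equation}

Two assumptions are made throughout:
\begin{equation}\label{eq:assume}
\kappa\neq0~,\qquad\qquad \Delta W>0\quad\text{for all }r>0~.
\end{equation}
The first excludes a special set of couplings, for which the perturbations have additional gauge symmetry \cite{KA,KSYY}. The second is the requirement of Ref.~\cite{BCS25} that the solution be real and nonbidiagonal at every radius. Writing $\delta\mu:=\mu_g-\mu_f$ and $\delta\Lambda:=\Lambda_g-\Lambda_f$, one has $\Delta=2\delta\mu/r+\delta\Lambda\,r^2/3$. Since this function has no zeros, $\delta\mu\,\delta\Lambda\geq0$, and $\delta\mu$ and $\delta\Lambda$ do not both vanish.

The difference of the two metrics is a perfect square. Indeed, let
\begin{equation}
B:=|c|\sqrt{\Delta/W}~,\qquad\nu:=\frac{c^2-\omega^2}{W}~,\qquad\text{so that}\qquad B^2+\nu\Sigma_g=1~.
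\end{equation}
With $\de\tau:=\pm\de t+B\,\de r/\Sigma_g$, and the appropriate choice of sign, Eq.~\eqref{eq:static} becomes
\begin{equation}\label{eq:bg}
g=-\Sigma_g\de\tau^2+2B\,\de\tau\de r+\nu\,\de r^2+r^2\de\Omega^2~,\qquad \hat f=g-\frac{W}{\omega^2}\de\tau^2~.
\end{equation}
This is a pair of generalized Gordon type for $\nu\neq0$, and of Kerr-Schild type for $\nu=0$ (cf.~Ref.~\cite{BMV}). One finds $\sqrt{-g}=r^2\sin\theta$, $\sqrt{-\smash[b]{\hat f}}=\zeta\sqrt{-g}$, and $g^{\tau\tau}=-\nu$. Both metrics are therefore smooth and Lorentzian for all $\tau\in\mathbb R$ and $r>0$, and this is the spacetime we work on. From now on, $\partial_r$ is taken at fixed $\tau$.

Since $\hat f-g$ is semidefinite, the light cones are nested. The wider cone is that of $\hat f$ if $W>0$, and that of $g$ if $W<0$. Causal notions will refer to the wider cone, so a spacelike hypersurface is spacelike for both metrics.

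We call the hypersurfaces of constant $\tau$ the \emph{leaves}. The two metrics induce on them the same tensor $\gamma=\nu\,\de r^2+r^2\de\Omega^2$. As shown in Ref.~\cite{BCS25} for $\Lambda_g=\Lambda_f=0$, and in Sec.~\ref{sec:axial} in general, dipolar waves travel along the leaves. A static observer assigns to them the speed
\begin{equation}\label{eq:speed}
\mathcal V=1/B=(1-\nu\Sigma_g)^{-1/2}~.
\end{equation}
By \eqref{eq:assume}, the sign of $\nu$ is constant and equals that of $(c^2-\omega^2)\Delta$. There are thus three classes of backgrounds:
\begin{itemize}
\item \emph{superluminal}, with $(c^2-\omega^2)\Delta>0$ and spacelike leaves;
\item \emph{luminal}, with $|c|=\omega$ and null leaves;
\item \emph{subluminal}, with $(c^2-\omega^2)\Delta<0$ and timelike leaves.
\end{itemize}

Let us determine when the last class occurs. Suppose that $(c^2-\omega^2)\Delta<0$ for all $r>0$, and set $\vartheta:=c^2/|c^2-\omega^2|$. The condition $\Delta W>0$ then requires the function
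\begin{equation}
\frac{W}{c^2-\omega^2}=\Sigma_g-\vartheta|\Delta|=1-\frac{2\mu_*}{r}-\frac{\Lambda_*r^2}{3}~,\qquad
\mu_*:=\mu_g+\vartheta|\delta\mu|~,\quad\Lambda_*:=\Lambda_g+\vartheta|\delta\Lambda|~,
\end{equation}
to be negative everywhere. This is impossible for $\Lambda_*\leq0$, while for $\Lambda_*>0$ the maximum is $1-(9\Lambda_*\mu_*^2)^{1/3}$. Therefore, the subluminal backgrounds are exactly those with $(c^2-\omega^2)\Delta<0$ and
\begin{equation}\label{eq:window}
9\,\big(\Lambda_g+\vartheta|\delta\Lambda|\big)\big(\mu_g+\vartheta|\delta\mu|\big)^2>1~.
\end{equation}
If $\Lambda_g=\Lambda_f\leq0$, this never holds. In every other case the left-hand side tends to $+\infty$ as $|c|\to\omega$. Hence, for any masses such that $\Delta$ has no zeros, the subluminal backgrounds fill an open interval of $|c|$ with one endpoint at $\omega$. For instance, for $\mu_f=2\mu_g$ and $\Lambda_g=\Lambda_f=(10\mu_g)^{-2}$, both metrics have a black-hole horizon and a cosmological horizon, and the interval is $\omega^2<c^2<7\omega^2/4$. In this example $W<0$, so the wider cone is that of the physical metric $g$.

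\section{Linear perturbations}\label{sec:lin}

In Sec.~\ref{sec:eom} we obtain the linearized equations without decomposing into harmonics. In Sec.~\ref{sec:cauchy} we formulate the Cauchy problem and state the result.

\subsection{Equations of motion}\label{sec:eom}

Let $h$ and $\hat h$ be the perturbations of $g$ and $\hat f$, and let $H:=\hat h-h$. Writing $\mathbb S=\omega(1+\mathbb X)$ and using $e_n(1+\mathbb X)=\sum_k\binom{4-k}{n-k}e_k(\mathbb X)$, one obtains the exact identity
\begin{equation}
\bar m^2\sum_n\beta_ne_n(\mathbb S)=\Lambda_g+\alpha^2\omega^2\Lambda_f\det(1+\mathbb X)+\kappa\omega^4(1+\zeta)\,e_3(\mathbb X)+\mathrm{const}\cdot e_4(\mathbb X)~.
\end{equation}
The term $e_2(\mathbb X)$ is absent because its coefficient is $-\bar m^2\omega(\beta_1+2\omega\beta_2+\omega^2\beta_3)$. The first two terms are the cosmological terms of $g$ and $\hat f$.

Define $\mathbb Y:=g^{-1}(\hat f-g)=(2+\mathbb X)\mathbb X$. On the background, $\mathbb Y$ has rank one and trace $\zeta^2-1$, and $\mathbb X=\mathbb Y/(1+\zeta)$. Consequently, $e_4(\mathbb X)$ is cubic in the perturbations, and the exterior power $\wedge^3\mathbb X$, whose trace is $e_3(\mathbb X)$, is quadratic. Its quadratic part takes values in the three-vectors that contain the image of the background $\mathbb X$ as a factor. On these, the background $\wedge^3(2+\mathbb X)$ acts as multiplication by $4(1+\zeta)$. Thus, up to cubic terms,
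\begin{equation}\label{eq:e3}
4(1+\zeta)\,e_3(\mathbb X)=e_3(\mathbb Y)=-\frac{W}{2\omega^2}\,\delta^{\mu\rho\sigma}_{\alpha\beta\lambda}\,\nabla^\alpha\tau\,\nabla_\mu\tau\,H^\beta{}_\rho H^\lambda{}_\sigma~,
\end{equation}
with $\delta^{\mu\rho\sigma}_{\alpha\beta\lambda}$ the generalized Kronecker symbol. This is the bimetric counterpart of the mass term of Ref.~\cite{MH}.

Let $i,j,\dots$ denote indices on the leaves and $a,b,\dots$ indices on the spheres, whose metric is $q=r^2\de\Omega^2$. We introduce the nowhere vanishing function $Z:=-\kappa\omega^2W$ and the constant $m^2:=\nu Z=\kappa\omega^2(\omega^2-c^2)$, which may have either sign. By \eqref{eq:e3}, the quadratic interaction Lagrangian is $-\frac14M_g^2\sqrt{-g}\,\Theta^{\mu\rho}[H]H_{\mu\rho}$, where $\Theta^{\tau\mu}=0$ and, for $\nu\neq0$,
\begin{equation}\label{eq:FP}
\Theta^{ij}[H]=\frac{m^2}{2}\big(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl}\big)H_{kl}~.
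\end{equation}
In components, with angular indices raised by $q$,
\begin{equation}\label{eq:Theta}
\Theta^{rr}=-\frac Z2H^a{}_a~,\qquad\Theta^{ra}=\frac Z2H_r{}^a~,\qquad
\Theta^{ab}=-\frac Z2q^{ab}H_{rr}+\frac{\nu Z}{2}\big(H^{ab}-q^{ab}H^d{}_d\big)~.
\end{equation}
Since \eqref{eq:e3} is continuous in the metric components at a point, Eq.~\eqref{eq:Theta} also holds for $\nu=0$. In all cases, $\Theta[H]$ depends only on the pullback of $H$ to the leaves.

Let $\mathcal Eh$ be the linearization of $G^{\mu\rho}+\Lambda_gg^{\mu\rho}$, and $\hat{\mathcal E}\hat h$ its analog for $\hat f$. The linearized equations then read
\begin{equation}\label{eq:lin}
\mathcal Eh=\Theta[H]~,\qquad\varrho\,\hat{\mathcal E}\hat h=-\Theta[H]~.
\end{equation}
A solution is \emph{pure gauge} if $(h,\hat h)=(\Lie_\xi g,\Lie_\xi\hat f)$ for a single vector field $\xi$.

We say that a symmetric tensor $\Theta$ is \emph{tangent} if $\Theta^{\tau\mu}=0$. Let $(\dv\Theta)_\mu:=g_{\mu\rho}\nabla_\sigma\Theta^{\rho\sigma}$, and let $\hdv\Theta$ be its analog for $\hat f$. For compactly supported $\xi$,
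\begin{equation}\label{eq:parts}
\int\sqrt{-g}\,\Theta^{\mu\rho}\Lie_\xi g_{\mu\rho}=-2\int\sqrt{-g}\,\xi^\mu(\dv\Theta)_\mu~,
\end{equation}
and similarly for $\hat f$. By \eqref{eq:bg}, $\Lie_\xi g$ and $\Lie_\xi\hat f$ have the same pullback to the leaves, and the two volume elements differ by a constant factor. It follows that
\begin{equation}\label{eq:samediv}
\Theta[\Lie_\xi\hat f]=\Theta[\Lie_\xi g]~,\qquad\text{and}\qquad\hdv\Theta=\dv\Theta\quad\text{for every tangent }\Theta~.
\end{equation}

\subsection{The Cauchy problem}\label{sec:cauchy}

Let $\mathcal S$ be a spacelike hypersurface. By \emph{data} on $\mathcal S$ we mean a formal Taylor series for $(h,\hat h)$ in a coordinate transverse to $\mathcal S$, with smooth coefficients, that solves \eqref{eq:lin} to all orders. This definition incorporates every constraint, including those that appear only after differentiating the equations. Under the assumptions \eqref{eq:assume}, we will prove the following two statements.

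\begin{itemize}
\item[\textbf{(I)}] \emph{Let $(c^2-\omega^2)\Delta>0$, and let $\mathcal S$ be any connected, spherically symmetric, spacelike hypersurface. If $\mathcal S$ is not contained in a leaf, there are compactly supported data that are not attained by any smooth solution, even in a one-sided neighborhood of $\mathcal S$. If $\mathcal S$ is contained in a leaf, there are smooth solutions with vanishing data that are not pure gauge in any neighborhood of $\mathcal S$.}

\item[\textbf{(II)}] \emph{Let $(c^2-\omega^2)\Delta\leq0$, and let $\mathcal U$ be any globally hyperbolic open region with a smooth spacelike Cauchy surface $\mathcal S$. Then all data on $\mathcal S$ are attained by a smooth solution on $\mathcal U$, which is unique up to gauge. Gauge-invariant quantities depend continuously on the data in the $C^\infty$ topology. If the data vanish on an open subset of $\mathcal S$, the solution is pure gauge in the domain of dependence of that subset.}
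\end{itemize}

In this sense, the Cauchy problem is well posed if and only if
\begin{equation}\label{eq:criterion}
(c^2-\omega^2)(\Sigma_f-\Sigma_g)\leq0~.
\end{equation}

\section{Superluminal backgrounds}\label{sec:super}

The axial sector is enough to prove (I). Its equations are derived in Sec.~\ref{sec:axial}, for any sign of $\nu$. In Sec.~\ref{sec:growth} we construct rapidly growing solutions for $\nu>0$, and in Sec.~\ref{sec:fail} we complete the proof.

\subsection{Axial perturbations}\label{sec:axial}

Let $Y$ be a real normalized spherical harmonic of degree $l\geq1$, and let $L^2:=(l-1)(l+2)$. The axial harmonics on the unit sphere, $X_a:=\epsilon_a{}^bY_{:b}$ and $X_{ab}:=X_{(a:b)}$, have squared norms $l(l+1)$ and $L^2l(l+1)/2$. With $A=\tau,r$, we set
\begin{equation}
h_{Ab}=r^2w_AX_b~,\qquad h_{ab}=2r^2\chi X_{ab}~,
\end{equation}
and likewise for $\hat h$. For $l\geq2$, the variables $a:=w-\de\chi$, $\hat a:=\hat w-\de\hat\chi$, and $\Phi:=\hat\chi-\chi$ are gauge invariant, and they determine the perturbation in the gauge $\chi=0$. For $l=1$ we put $\chi=\hat\chi=0$.

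Each Einstein-Hilbert term reduces to the Lagrangian of the axial Gerlach-Sengupta equations \cite{GS}, and the interaction follows from \eqref{eq:Theta}. Omitting the factor $M_g^2l(l+1)/2$, the total Lagrangian is
\begin{align}
\mathscr L={}&\frac{r^4}{2}(\partial_\tau a_r-\partial_ra_\tau)^2-\frac{L^2r^2}{2}g^{-1}(a,a)
+\alpha^2\omega^2\Big[\frac{r^4}{2\zeta}(\partial_\tau\hat a_r-\partial_r\hat a_\tau)^2-\frac{\zeta L^2r^2}{2}\hat f^{-1}(\hat a,\hat a)\Big]\nonumber\\
&-\frac{Zr^4}{2}(\hat a_r-a_r+\partial_r\Phi)^2-\frac{m^2L^2r^2}{2}\Phi^2~.
\end{align}
Let $\varepsilon:=\de\tau\wedge\de r$ and $\hat\varepsilon:=\zeta\varepsilon$ be the two area forms, and define $\Pi$, $\hat\Pi$, and $J$ by
\begin{equation}\label{eq:defs}
r^4\de a=\Pi\,\varepsilon~,\qquad r^4\de\hat a=\hat\Pi\,\hat\varepsilon~,\qquad J=Zr^4(\hat a_r-a_r+\partial_r\Phi)~.
\end{equation}
With the index of $a$ raised by $g$ and that of $\hat a$ by $\hat f$, the equations of motion are
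\begin{equation}\label{eq:axial}
\de\Pi=L^2r^2\iota_a\varepsilon+J\de\tau~,\qquad
\de\hat\Pi=L^2r^2\iota_{\hat a}\hat\varepsilon-\frac{J\de\tau}{\alpha^2\omega^2}~,\qquad
\partial_rJ=m^2L^2r^2\Phi~.
\end{equation}
For $l\geq2$, the exterior derivatives of the first two equations give
\begin{equation}\label{eq:lorenz}
\nabla_A(r^2a^A)=m^2r^2\Phi~,\qquad\varrho\,\hat\nabla_A(r^2\hat a^A)=-m^2r^2\Phi~.
\end{equation}

For $l=1$ one has $L=0$, and so $\Pi=F(\tau)$ with an arbitrary function $F$. A corresponding solution is
\begin{equation}\label{eq:dipole}
a=\frac{F}{3r^3}\de\tau~,\qquad
\hat a=\frac{F'}{Zr^4}\de r+\Big(F''\!\int\frac{\de r}{Zr^4}-\frac{\zeta F}{3\alpha^2\omega^2r^3}\Big)\de\tau~.
\end{equation}
For $\Lambda_g=\Lambda_f=0$ this is the dipolar wave of Ref.~\cite{BCS25}.

\subsection{Growth of the high multipoles}\label{sec:growth}

Let $\nu>0$, so that $m^2\neq0$, and let $l\geq2$. Suppose that $\mathcal S$ is connected, spherically symmetric, and not contained in a leaf. Then it is transverse to $\partial_r$ along some sphere. Near this sphere we choose coordinates $(s,x)$ on the $(\tau,r)$ plane such that $\mathcal S=\{s=0\}$. We work in a small closed rectangle, with $0\leq s\leq s_1$, on which the level sets of $s$ are spacelike and $\partial_rs\neq0$. Either side of $\mathcal S$ may be taken as $s>0$.

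Let $(e_0,e_1)$ be a $g$-orthonormal frame with $e_1(s)=0$ and $\varepsilon(e_0,e_1)=1$, and let $a_0,a_1$ be the components of $a$ in this frame. Define $\hat a_0,\hat a_1$ in the same way, using $\hat f$. We introduce
\begin{equation}
y:=\frac{\Pi}{Lr^3}~,\qquad\hat y:=\frac{\hat\Pi}{Lr^3}~,\qquad
z_\pm:=\Phi\pm\mathrm{sgn}(\partial_rs)\frac{\sqrt\nu\,J}{m^2Lr^3}~,
\end{equation}
and collect the unknowns in $U:=(y,a_0,a_1,\hat y,\hat a_0,\hat a_1,z_+,z_-)$. Let $\simeq$ denote equality up to terms that are linear in $U$, contain no derivatives of $U$, and have smooth coefficients independent of $l$. Equations \eqref{eq:defs}--\eqref{eq:lorenz} give
\begin{equation}\label{eq:blocks}
\begin{gathered}
e_0(y)\simeq-\frac Lra_1~,\qquad e_0(a_1)-e_1(a_0)\simeq\frac Lry~,\qquad e_0(a_0)-e_1(a_1)\simeq0~,\\
\partial_rz_\pm\simeq\pm\,\mathrm{sgn}(\partial_rs)\frac{L\sqrt\nu}{r}z_\pm~,
\end{gathered}
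\end{equation}
together with the hatted copy of the first line.

The only equations left out are the constraint
\begin{equation}\label{eq:constraint}
e_1(\Pi)=-L^2r^2a_0+J\,e_1(\tau)
\end{equation}
and its analog for $\hat\Pi$. These are preserved by the evolution. In fact, \eqref{eq:blocks} implies that the one-form $\de\Pi-L^2r^2\iota_a\varepsilon-J\de\tau$ is closed and annihilates $e_0$. It is therefore Lie transported along $e_0$, and the same argument applies to the hatted sector.

Solving \eqref{eq:blocks} for the $s$ derivatives, we arrive at
\begin{equation}\label{eq:system}
\partial_sU+\mathsf A\,\partial_xU=L\big[\mathsf N+\Gamma\,\mathrm{diag}(0,\dots,0,1,-1)\big]U+\mathsf CU~,\qquad
\Gamma:=\frac{\sqrt\nu}{r|\partial_rs|}>0~.
\end{equation}
The matrices $\mathsf A$, $\mathsf N$, and $\mathsf C$ do not depend on $l$. The first two are block diagonal, with blocks of sizes $3,3,1,1$. Moreover, $\mathsf A$ is symmetric and $\mathsf N$ is antisymmetric. For each $l$ the system is thus symmetric hyperbolic, with characteristic speeds independent of $l$.

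At $s=0$, let $z_+$ be a fixed smooth function of compact support with unit norm in $L^2(\de x)$, and let $z_-=y=\hat y=a_1=\hat a_1=0$. The constraints then determine $a_0$ and $\hat a_0$ algebraically, and both are $O(1/L)$ multiples of $z_+$. Call $U_l$ the resulting solution. For $s_1$ small enough, independently of $l$, its support stays away from the lateral sides of the rectangle and within the domain of determinacy of its base.

To bound $U_l$ from below we use an indefinite energy, a device that goes back to Mizohata \cite{Mizohata}:
\begin{equation}
I(s):=2\|z_+\|^2-\|U_l\|^2~,\qquad I(0)=1-O(L^{-2})~.
\end{equation}
This quadratic form is a multiple of the identity on each block. Hence $\mathsf N$ does not contribute to $\de I/\de s$, and the term containing $\mathsf A$ can be integrated by parts. If $\Gamma_0$ is the minimum of $\Gamma$ on the rectangle, we get
\begin{equation}
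\frac{\de I}{\de s}\geq2L\Gamma_0\big(\|z_+\|^2+\|z_-\|^2\big)-C\|U_l\|^2~,
\end{equation}
with $C$ independent of $l$. As long as $I>0$, one has $\|U_l\|^2\leq2\|z_+\|^2$ and $I\leq\|z_+\|^2$. For $L\Gamma_0>C$ this gives $\de I/\de s\geq2(L\Gamma_0-C)I$. Thus $I$ remains positive and, for all large $l$,
\begin{equation}\label{eq:growth}
\|z_+(s)\|\geq\tfrac12\,e^{(L\Gamma_0-C)s}~,\qquad0\leq s\leq s_1~.
\end{equation}

This rate is sharp, since the usual energy estimate bounds $\|U_l\|$ from above by the analogous exponential with the maximum of $\Gamma$. Where the surfaces of constant $t$ are spacelike we may take $s=t$, for which $|\partial_rs|=B/\Sigma_g$. By \eqref{eq:speed}, the leading growth rate per unit proper time of a static observer is then
\begin{equation}\label{eq:rate}
\frac{L\,\Gamma}{\sqrt{\Sigma_g}}=\frac{\sqrt{(l-1)(l+2)}}{r}\sqrt{\mathcal V^2-1}~.
\end{equation}
The superluminal speed of the dipole thus fixes the growth rate of the high multipoles. The growth is visible in the curvature of the physical metric, because $J$ and $\Phi$ are proportional to the harmonic coefficients of $\Theta^{ra}$ and $\Theta^{ab}$, and $\mathcal Eh=\Theta$.

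\subsection{Failure of existence and of uniqueness}\label{sec:fail}

Let $(h_l,\hat h_l)$ be the perturbation built from $U_l$ and the axisymmetric harmonic of degree $l$, in the gauge $\chi=0$. By \eqref{eq:system}, each of its derivatives on $\mathcal S$ is bounded by a power of $l$. The Taylor coefficients on $\mathcal S$ of
\begin{equation}
\sum_{l\geq2}e^{-\sqrt l}\,(h_l,\hat h_l)
\end{equation}
therefore converge in $C^\infty$, and define compactly supported data.

Suppose that a smooth solution attained these data on the side $s\geq0$. After decreasing $s_1$, it would be defined on the product of the rectangle with the sphere. By uniqueness for \eqref{eq:system}, its projection on the $l$th axial harmonic would equal $e^{-\sqrt l}U_l$ in the domain of determinacy of the base. Since $H$ is bounded, the variable $z_+$ of this projection would be bounded uniformly in $l$. For any $s>0$ this contradicts \eqref{eq:growth}.

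Finally, suppose that $\mathcal S$ lies in the leaf $\tau=\tau_0$. Choose $F$ in \eqref{eq:dipole} to vanish to infinite order at $\tau_0$ and nowhere else. This solution has vanishing data, while the gauge-invariant quantity $\Pi=F$ is nonzero arbitrarily close to $\mathcal S$. This completes the proof of (I).

\section{Luminal and subluminal backgrounds}\label{sec:sub}

We now prove (II), treating all multipoles and both polarities together. In Sec.~\ref{sec:reduction} the problem is reduced to two invertibility properties. These are established for null leaves in Sec.~\ref{sec:null}, and for timelike leaves in Sec.~\ref{sec:timelike}.

\subsection{Reduction to the leaves}\label{sec:reduction}

There is a smooth function $s$ on $\mathcal U$, with timelike gradient, whose level sets are Cauchy surfaces and such that $\mathcal S=\{s=0\}$ \cite{BS}. We call a field \emph{retarded} if it is smooth on $\mathcal U$ and vanishes for $s\leq0$.

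We use the following standard facts about linearized GR on a globally hyperbolic Einstein space (see, e.g., Ref.~\cite{FH}). In harmonic gauge, $\mathcal Eh$ reduces to the wave operator $-\frac12(\nabla^2\bar h^{\mu\rho}+2R^{\mu\alpha\rho\beta}\bar h_{\alpha\beta})$, where $\bar h$ is the trace reverse of $h$. Let $\mathcal G$ be its retarded Green operator. If $\mathcal T$ is retarded and conserved, then $\mathcal E\mathcal G\mathcal T=\mathcal T$, and every retarded solution of $\mathcal Eh=\mathcal T$ has the form $\mathcal G\mathcal T+\Lie_\xi g$ with $\xi$ retarded. The same holds for $\hat f$, with a Green operator $\hat{\mathcal G}$.

The two sectors cannot be put in harmonic gauge simultaneously. The relative gauge vector is governed by the operator
\begin{equation}
\mathcal A\xi:=\dv\Theta[\Lie_\xi g]~,
\end{equation}
which contains only derivatives along the leaves. The first property we need is:
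\begin{itemize}
\item[(a)] \emph{$\mathcal A$ is a bijection from retarded vector fields to retarded one-forms.}
\end{itemize}
Assuming (a), we define, for retarded $H$ and $\Theta$,
\begin{equation}\label{eq:K}
\xi[H]:=-\mathcal A^{-1}\dv\Theta[H]~,\qquad
\mathcal P[H]:=\Theta\big[H+\Lie_{\xi[H]}g\big]~,\qquad
\mathcal K\Theta:=-\mathcal P\big[(\mathcal G+\varrho^{-1}\hat{\mathcal G})\Theta\big]~.
\end{equation}
By construction, $\mathcal P[H]$ is tangent and conserved. The second property is:
\begin{itemize}
\item[(b)] \emph{$1-\mathcal K$ is a bijection on retarded, tangent, conserved tensors.}
\end{itemize}
Let us show that (a) and (b) imply (II).

\medskip\noindent\emph{Existence.} By Borel's lemma, the data are the Taylor series of a smooth pair $(h_0,\hat h_0)$ on $\mathcal U$. The errors $\mathcal T:=\Theta[H_0]-\mathcal Eh_0$ and $\hat{\mathcal T}:=-\Theta[H_0]-\varrho\,\hat{\mathcal E}\hat h_0$ vanish to infinite order on $\mathcal S$. By the Bianchi identities and \eqref{eq:samediv}, they obey $\dv\mathcal T+\hdv\hat{\mathcal T}=0$. They split into smooth parts supported in $s\geq0$ and in $s\leq0$, each of which obeys this identity. No step below depends on the time orientation, so we may assume that they are retarded. We must then find a retarded solution of
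\begin{equation}\label{eq:sourced}
\mathcal Eh=\Theta[H]+\mathcal T~,\qquad\varrho\,\hat{\mathcal E}\hat h=-\Theta[H]+\hat{\mathcal T}~.
\end{equation}
Let $\xi_1:=-\mathcal A^{-1}\dv\mathcal T$ and $\Theta_1:=\Theta[\Lie_{\xi_1}g]$. Then $\mathcal T+\Theta_1$ is conserved for $g$, and $\hat{\mathcal T}-\Theta_1$ is conserved for $\hat f$. Define
\begin{equation}
\begin{gathered}
\Theta_2:=(1-\mathcal K)^{-1}\mathcal P\big[\varrho^{-1}\hat{\mathcal G}(\hat{\mathcal T}-\Theta_1)-\mathcal G(\mathcal T+\Theta_1)\big]~,\\
h:=\mathcal G(\mathcal T+\Theta_1+\Theta_2)~,\qquad h':=\varrho^{-1}\hat{\mathcal G}(\hat{\mathcal T}-\Theta_1-\Theta_2)~.
\end{gathered}
\end{equation}
These definitions give $\mathcal P[h'-h]=(1-\mathcal K)\Theta_2+\mathcal K\Theta_2=\Theta_2$. Hence $\hat h:=h'+\Lie_{\xi_1+\xi[h'-h]}\hat f$ satisfies $\Theta[\hat h-h]=\Theta_1+\Theta_2$. Since the sources of $h$ and $h'$ are conserved, $(h,\hat h)$ solves \eqref{eq:sourced}.

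\medskip\noindent\emph{Uniqueness.} A solution with vanishing data splits in the same way, so it is enough to consider a retarded solution of \eqref{eq:lin}. The Bianchi identity shows that $\Theta:=\Theta[H]$ is conserved. Thus $h=\mathcal G\Theta+\Lie_\xi g$ and $\hat h=-\varrho^{-1}\hat{\mathcal G}\Theta+\Lie_{\hat\xi}\hat f$, with $\xi$ and $\hat\xi$ retarded. By (a), the conservation of $\Theta$ forces $\hat\xi-\xi=\xi[-(\mathcal G+\varrho^{-1}\hat{\mathcal G})\Theta]$, and so $\Theta=\mathcal K\Theta$. Property (b) gives $\Theta=0$, and then $\hat\xi=\xi$. The solution is therefore pure gauge.

\medskip\noindent\emph{Causality and continuity.} The domain of dependence of an open subset of $\mathcal S$ is itself globally hyperbolic, so uniqueness applies to it. Finally, the smooth solutions on $\mathcal U$ and the data on $\mathcal S$ form Fr\'echet spaces. The map from the former to the latter is continuous and onto, and hence open. Its kernel consists of pure gauge solutions, so gauge-invariant quantities are continuous functions of the data.

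\subsection{Null leaves}\label{sec:null}

For $|c|=\omega$ one has $\nu=0$ and $B=1$. By \eqref{eq:Theta}, the tensors $\Theta[H]$ are precisely the tangent tensors with $\Theta^{ab}=p\,q^{ab}$ for some function $p$. Their divergence is
\begin{equation}\label{eq:nulldiv}
\begin{gathered}
(\dv\Theta)_r=-\frac{2p}{r}~,\qquad
(\dv\Theta)_a=\frac{1}{r^2}\partial_r(r^2q_{ab}\Theta^{rb})+\partial_ap~,\\
(\dv\Theta)_\tau=\frac1{r^2}\partial_r(r^2\Theta^{rr})+\Theta^{ra}{}_{:a}~.
\end{gathered}
\end{equation}
For $\Lambda_g=\Lambda_f=0$, the vanishing of these expressions reproduces the constraints found mode by mode in Ref.~\cite{BBP}. The components of $H=\Lie_\xi g$ that enter $\Theta[H]$ are
\begin{equation}\label{eq:nullH}
H_{rr}=2\partial_r\xi^\tau~,\qquad H_{ra}=q_{ab}\partial_r\xi^b+\partial_a\xi^\tau~,\qquad H^a{}_a=\frac4r\xi^r+2\xi^a{}_{:a}~.
\end{equation}

Both systems are triangular. The integral curves of $\partial_r$ in $\mathcal U$ are null, so each of them crosses $\mathcal S$ exactly once. Given a retarded $\dv\Theta$, Eq.~\eqref{eq:nulldiv} therefore determines unique retarded $p$, $\Theta^{ra}$, and $\Theta^{rr}$, in this order. Since $Z\neq0$, Eqs.~\eqref{eq:Theta} and \eqref{eq:nullH} then determine unique retarded $\xi^\tau$, $\xi^a$, and $\xi^r$. This proves (a). It also shows that a retarded conserved tensor of the form $\Theta[H]$ vanishes. Thus $\mathcal P=0$ and $\mathcal K=0$, which proves (b).

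\subsection{Timelike leaves}\label{sec:timelike}

\subsubsection{Geometry of the leaves}

For $\nu<0$, the metric $\gamma$ is Lorentzian, with $r$ as a time coordinate. We denote its covariant derivative by $D_i$, and use it to raise and lower leaf indices. The unit normal is $u_\mu=N\partial_\mu\tau$, with $N:=|\nu|^{-1/2}$, and it satisfies $u^r=V:=\sqrt{\vartheta|\Delta|}$. The extrinsic curvature has angular eigenvalues $V/r$ and trace $r^{-2}(r^2V)'$, so that $K^i{}_j=\mathrm{diag}(V',V/r,V/r)$. Therefore,
\begin{equation}\label{eq:P}
P^i{}_j:=K^i{}_j-\delta^i_jK^k{}_k=-\frac{2V}{r}\,\mathrm{diag}(1,v^2,v^2)~,\qquad
v^2:=\frac12+\frac{r\Delta'}{4\Delta}=\frac{3\,\delta\mu+2\,\delta\Lambda\,r^3}{12\,\delta\mu+2\,\delta\Lambda\,r^3}~.
\end{equation}
Recall that $\delta\mu\,\delta\Lambda\geq0$. Hence $1/4\leq v^2<1$ if $\delta\mu\neq0$, while $v=1$ if $\delta\mu=0$.

Both $\Box:=D^iD_i$ and $\Box_P:=P^{ij}D_iD_j$ are thus wave operators on the leaves, with speeds $1$ and $v$. Every covector that is timelike for $\gamma^{ij}$, in particular the pullback of $\de s$, is also timelike for $P^{ij}$. If $\delta\mu\neq0$, the two operators have no common null covector. In that case $\Box_P\Box$ is strictly hyperbolic with respect to $s$, and its propagation cone is the light cone of $\gamma$.

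\subsubsection{The relative gauge vector}

We decompose $\xi=\eta+\sigma u$, with $\eta$ tangent to the leaves. The pullback of $\Lie_\xi g$ is then $2D_{(i}\eta_{j)}+2\sigma K_{ij}$. By \eqref{eq:FP} and \eqref{eq:parts}, the tangential and normal parts of $E[H]:=2m^{-2}\dv\Theta[H]$ are
\begin{equation}
E_j[H]=(D^i+b^i)(H_{ij}-\gamma_{ij}H^k{}_k)~,\qquad E_\perp[H]=-P^{ij}H_{ij}~,
\end{equation}
where $b_i:=D_i\ln N$. Let $O_k$ stand for any linear differential operator of order at most $k$ along the leaves. The linearized scalar curvature of $\gamma$ is $\delta R[H]=D^iD^j(H_{ij}-\gamma_{ij}H^k{}_k)+O_0H$, and hence
\begin{equation}\label{eq:deltaR}
(D^j-b^j)E_j[H]=\delta R[H]+O_0H~.
\end{equation}
Covariance gives $\delta R[\Lie_\eta\gamma]=\eta^iD_iR$, which contains no derivatives of $\eta$. For $H=\Lie_\xi g$ we thus obtain
\begin{equation}\label{eq:three}
E_j=\Box\eta_j-D_jD^i\eta_i+O_1\xi~,\qquad E_\perp=-2P^{ij}D_i\eta_j+O_0\xi~,\qquad(D^j-b^j)E_j=2\Box_P\sigma+O_1\xi~.
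\end{equation}

These relations allow us to make the principal part diagonal. If $\delta\mu\neq0$, we set $n=2$ and define an operator $\mathcal Q$ by
\begin{equation}\label{eq:Q2}
(\mathcal QE)_j:=\Box_PE_j-D_j\big(P^{kl}D_kE_l+\tfrac12\Box E_\perp\big)~,\qquad(\mathcal QE)_\perp:=\tfrac12\Box(D^j-b^j)E_j~.
\end{equation}
If $\delta\mu=0$, then $P^{ij}=p_0\gamma^{ij}$ with a constant $p_0\neq0$. In this case we set $n=1$ and
\begin{equation}\label{eq:Q1}
(\mathcal QE)_j:=E_j-\frac{1}{2p_0}D_jE_\perp~,\qquad(\mathcal QE)_\perp:=\frac1{2p_0}(D^j-b^j)E_j~.
\end{equation}
Substitution of \eqref{eq:three} shows that
\begin{equation}\label{eq:H}
\mathcal H\xi:=\mathcal QE[\Lie_\xi g]=
\begin{cases}\Box_P\Box\,\xi+O_3\xi~,&n=2~,\\ \Box\,\xi+O_1\xi~,&n=1~.\end{cases}
\end{equation}

We now apply the classical theorem on strictly hyperbolic equations \cite{Leray,Hormander}. On a globally hyperbolic domain, a linear system whose principal part is a strictly hyperbolic scalar operator times the identity has a unique retarded solution for each retarded source, whatever its lower-order terms. This solution is supported in the causal future of the source, and it depends smoothly on parameters. Each component of the intersection of a leaf with $\mathcal U$ is globally hyperbolic, because its inextendible causal curves are also inextendible causal curves of $\mathcal U$. Treating $\tau$ as a parameter, we conclude that $\mathcal H$ and its formal adjoint $\mathcal H^*$ are bijections on retarded fields.

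By \eqref{eq:FP} and \eqref{eq:parts}, $\mathcal A$ is formally self-adjoint. Therefore,
\begin{equation}
\mathcal Q\mathcal A=\tfrac12m^2\mathcal H~,\qquad\mathcal A\mathcal Q^*=\tfrac12m^2\mathcal H^*~.
\end{equation}
The first identity shows that $\mathcal A$ is injective on retarded fields, and the second that it is surjective. This kind of argument is familiar from the theory of Green-hyperbolic operators \cite{Baer}. Property (a) follows, together with the formula
\begin{equation}\label{eq:xiH}
\xi[H]=-\mathcal H^{-1}\mathcal QE[H]~.
\end{equation}

\subsubsection{Coupling to the tensor modes}

It remains to prove (b). Let $\Theta$ be retarded, tangent, and conserved. Set $h:=\mathcal G\Theta$, $\hat h:=-\varrho^{-1}\hat{\mathcal G}\Theta$, and $H:=\hat h-h$, so that $\mathcal K\Theta=\Theta[H+\Lie_{\xi[H]}g]$. The tangential part of $\mathcal QE[H]$ is of the form $O_{2n-1}H$. By \eqref{eq:deltaR}, its normal part is $O_{2n-2}(\delta R[H]+O_0H)$. As it stands, the latter contains one derivative too many for an iteration to converge.

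This derivative is removed by the Gauss equation. For any metric in which the leaves are timelike, their scalar curvature is
\begin{equation}
R=(K^i{}_i)^2-K_{ij}K^{ij}+2\Lambda_g-2\,(G^{\mu\rho}+\Lambda_gg^{\mu\rho})u_\mu u_\rho~.
\end{equation}
The linearization of the last term vanishes, because $\mathcal Eh=\Theta$ is tangent. Thus $\delta R[h]$ equals the linearization of $(K^i{}_i)^2-K_{ij}K^{ij}$, which contains at most one derivative of $h$. The same is true of $\delta R[\hat h]$, since $\hat f$ induces the same background metric $\gamma$. Consequently,
\begin{equation}\label{eq:reduced}
\mathcal H\,\xi[H]=O_{2n-2}\big(h,\partial h,\hat h,\partial\hat h\big)~,
\end{equation}
where $\partial$ stands for all first derivatives, including $\partial_\tau$, and the coefficients do not depend on $\tau$.

Now $\mathcal G$ and $\hat{\mathcal G}$ gain one derivative, and $\mathcal H^{-1}$ gains $2n-1$ derivatives along the leaves. By \eqref{eq:reduced}, $\mathcal K$ therefore loses no derivatives. The Appendix makes this count precise, and shows that the series $\sum_{j\geq0}\mathcal K^j\Theta$ converges in $C^\infty(\mathcal U)$. Its terms are retarded, tangent, and conserved, and its sum is a preimage of $\Theta$ under $1-\mathcal K$. Moreover, $\Theta=\mathcal K\Theta$ implies $\Theta=\mathcal K^j\Theta\to0$. This proves (b), and completes the proof of (II).

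\section{Conclusions}\label{sec:concl}

We have shown that the linearized Cauchy problem around a static nonbidiagonal black hole satisfying \eqref{eq:assume} is well posed if and only if $(c^2-\omega^2)(\Sigma_f-\Sigma_g)\leq0$. The reason is that the interaction involves only the metrics induced on a preferred foliation, so that the relative gauge vector obeys equations along its leaves. These equations can be integrated causally when the leaves are null or timelike. When the leaves are spacelike, they produce the unbounded growth rates \eqref{eq:rate}.

For asymptotically flat black holes, the criterion reduces to $|c|=\omega$. This strengthens the conclusion of Ref.~\cite{BCS25} in both directions. The backgrounds discarded there admit smooth localized data with no evolution, and the one retained there propagates all perturbations causally, not only the axial dipole. The value $|c|=\omega$ is singled out in this way precisely when $\Lambda_g=\Lambda_f\leq0$. For all other cosmological constants, the open family \eqref{eq:window} is also well posed. On its members with $|c|>\omega$, no perturbation propagates outside the light cone of the physical metric.

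Some limits of the result should be noted. Statement (I) concerns the Cauchy problem proper, on spherically symmetric hypersurfaces. It does not exclude a formulation in which boundary conditions are prescribed on every leaf, as is done for instantaneous modes in other theories \cite{Shadowy}. Statement (II) implies neither long-time stability nor nonlinear well-posedness. It also does not address the sign of the energy, which is unbounded from below on the analogous branch of massive gravity \cite{MH,MHJM}. Finally, backgrounds whose two metrics have different isometries are not covered.

\appendix
\section*{Appendix: Energy estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove that $\sum_j\mathcal K^j\Theta$ converges for $\nu<0$. In order to use cutoffs, we first extend $\mathcal K$ to retarded tangent tensors that are not conserved. For such a tensor, we set $h=\mathcal G\Theta$ and $\hat h=-\varrho^{-1}\hat{\mathcal G}\Theta$, define $\xi$ as the retarded solution of \eqref{eq:reduced}, and put $\mathcal K\Theta:=\Theta[H+\Lie_\xi g]$. On conserved tensors this agrees with \eqref{eq:K}. The tensor $\mathcal K\Theta$ is supported in the causal future of the support of $\Theta$. In addition, $\mathcal K$ commutes with $\partial_\tau$, because all coefficients are independent of $\tau$ and retarded solutions are unique.

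Fix a compact subset of $\mathcal U$, contained in $\{s<s_1\}$. Its causal past meets $\{s\geq0\}$ in a compact set. We may therefore replace $\Theta$ by a compactly supported tensor without changing any $\mathcal K^j\Theta$ on the fixed subset. In the region $s\leq s_1$, all the fields that arise are then supported in a single compact set.

We use the coordinates $(\tau,x^i)$, where $x^i$ are the Cartesian coordinates associated with $(r,\theta,\phi)$, and take tensor components in this chart. For $\lambda>0$ we define
\begin{equation}
\|\psi\|_k^2:=\sum_{|\beta|\leq k}\int_{s\leq s_1}e^{-2\lambda s}\,|\partial_x^\beta\psi|^2\,\de\tau\,\de^3x~,
\end{equation}
which counts only derivatives along the leaves. For retarded $\psi$ with the above support and large $\lambda$, the standard energy inequalities for strictly hyperbolic operators \cite{Leray,Hormander} are
\begin{equation}\label{eq:basic}
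\lambda\big(\|\partial\psi\|_0+\|\psi\|_0\big)\leq C\|g^{\mu\rho}\partial_\mu\partial_\rho\psi\|_0~,\qquad
\lambda\|\psi\|_{2n-1}\leq C\|\mathcal H\psi\|_0~.
\end{equation}
The first also holds for $\hat f$. The second is obtained on each leaf, with a uniform constant, and then integrated over $\tau$. Here and below, the constants do not depend on $\lambda$.

Since $g^{\tau\tau}=-\nu\neq0$, we can divide the wave equation for $h=\mathcal G\Theta$ by $g^{\tau\tau}$, which gives
\begin{equation}
\partial_\tau^2\bar h+O_1\partial_\tau\bar h+O_2\bar h=O_0\Theta~.
\end{equation}
The commutator of this operator with $\partial_x^\beta$, for $|\beta|\leq k$, has the form $O_k\partial_\tau+O_{k+1}$. Its contribution is therefore bounded by $\|\partial h\|_k+\|h\|_k$, and can be absorbed for large $\lambda$. The same argument applies to $\hat h$, because $\hat f^{\tau\tau}=-\nu/\zeta^2\neq0$. Hence
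\begin{equation}\label{eq:est1}
\mathcal N_k:=\|\partial h\|_k+\|h\|_k+\|\partial\hat h\|_k+\|\hat h\|_k\leq\frac{C_k}{\lambda}\|\Theta\|_k~.
\end{equation}
Commuting $\mathcal H$ with $\partial_x^\beta$ in the same way and using \eqref{eq:reduced}, we find, for $k\geq2$,
\begin{equation}\label{eq:est2}
\lambda\|\xi\|_{k+1}\leq C_k\|\mathcal H\xi\|_{k+2-2n}\leq C_k'\,\mathcal N_k~.
\end{equation}
Finally, $\mathcal K\Theta=O_0H+O_1\xi$. Equations \eqref{eq:est1} and \eqref{eq:est2} then show that, for each $k\geq2$, there is a value of $\lambda$ for which
\begin{equation}
\|\mathcal K\Theta\|_k\leq\tfrac12\|\Theta\|_k~.
\end{equation}
The series thus converges in each of these norms. Since $\mathcal K$ commutes with $\partial_\tau$, so do all its $\tau$ derivatives. For fixed $\lambda$ the weight is bounded above and below on compact sets, and Sobolev embedding gives convergence in $C^\infty(\mathcal U)$.

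\end{document}
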